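\documentclass[reqno]{amsart}
\usepackage{geometry}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\wa}{\mathsf{a}}
\newcommand{\wb}{\mathsf{b}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathbb{T}}

\newtheorem{resultinner}{Result}
\newenvironment{result}[1]{\renewcommand\theresultinner{#1}\resultinner}{\endresultinner}
\newtheorem{maininner}{Theorem}
\newenvironment{maintheorem}[1]{\renewcommand\themaininner{#1}\maininner}{\endmaininner}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\allowdisplaybreaks

\title[Cascades in the diffusion model of wave turbulence]{Global smooth solutions and sharp decay laws for the diffusion model of wave turbulence}
\author{Claude}
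\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the fourth order diffusion model of four-wave turbulence has a global smooth positive solution for every smooth positive spectrum of finite wave action and energy. In the absence of sources, wave action is lost at zero frequency, or energy at infinite frequency, if and only if the corresponding Kolmogorov--Zakharov spectrum has finite capacity. We determine the rate of the loss up to universal constants. For deep water waves, this yields the swell law $t^{-1/11}$. The model is formally an entropy flow for diffusive transport, a structure that was introduced for the Derrida--Lebowitz--Speer--Spohn equation. The proofs also give global classical solutions to that equation with mobility $\rho^\alpha$ for all $\alpha\ge4/3$.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns the diffusion model of isotropic four-wave turbulence, also called the differential approximation model,
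\begin{equation}\label{eq:DAM}
\omega^a\,\partial_t n=\partial_{\omega\omega}\Big(\omega^b\,n^4\,\partial_{\omega\omega}\frac1n\Big),\qquad t>0,\ \omega>0,
\end{equation}
for a positive spectrum $n(t,\omega)$. We assume throughout that $a>-1$ and $b>6$. The two standard examples are gravity waves on deep water, with $(a,b)=(3,26)$, and the cubic Schr\"odinger equation in three dimensions, with $(a,b)=(1/2,13/2)$. Section~\ref{sct:history} describes the background, and Section~\ref{sct:structure} the structure of the model.

Formally, \eqref{eq:DAM} conserves the wave action and the energy,
\[
M(t):=\int_0^\infty\omega^a n\dd\omega,\qquad E(t):=\int_0^\infty\omega^{a+1}n\dd\omega .
\]
By a \emph{free solution} we mean a positive solution $n\in C^\infty([0,\infty)\times(0,\infty))$ such that
\begin{equation}\label{eq:free}
M(t)\le M_0:=M(0)<\infty,\qquad E(t)\le E_0:=E(0)<\infty\qquad\text{for all }t\ge0 .
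\end{equation}
Condition \eqref{eq:free} excludes sources at $\omega=0$ and $\omega=\infty$. No other boundary condition is imposed. The behaviour of free solutions is governed by the number
\[
\lambda:=3a+6-b .
\]
The following is our main result. Its precise form is Theorem~\ref{thm:main}.

\begin{result}{A}\label{res:A}
Every smooth positive spectrum of finite wave action and energy is the initial datum of a free solution. Along every free solution, $M$ and $E$ are non-increasing. Moreover, $M$ is constant if and only if $\lambda\le0$, and $E$ is constant if and only if $\lambda\ge-2$. For large $t$,
\[
M(t)\asymp\Big(\frac{E_0^{\lambda}}{t}\Big)^{\frac1{\lambda+2}}\quad\text{if }\lambda>0,
\qquad\qquad
E(t)\asymp\Big(\frac{M_0^{|\lambda|-2}}{t}\Big)^{\frac1{|\lambda|}}\quad\text{if }\lambda<-2,
\]
with constants that depend only on $a$ and $b$.
\end{result}

For gravity waves, $\lambda=-11$ and $E(t)\asymp M_0^{9/11}t^{-1/11}$. In the Schr\"odinger case, $\lambda=1$, so every free solution condenses in finite time and $M(t)\asymp(E_0/t)^{1/3}$. We do not prove that free solutions are unique, and we do not treat initial spectra with zeros.

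\subsection{Diffusion model --- origins and known results}\label{sct:history}
The model arises from the four-wave kinetic equation when only nearly equal wave vectors interact. It goes back to \cite{HHAB,Iroshnikov}, and was developed in \cite{DNPZ} for optical turbulence and in \cite{ZP} for water waves; see also \cite{Nazarenko}. Besides the equilibria $n=\theta/(\omega+\omega_0)$, it has the Kolmogorov--Zakharov (KZ) spectra
\begin{equation}\label{eq:KZ}
n\propto\omega^{-(b-3)/3}\qquad\text{and}\qquad n\propto\omega^{-(b-2)/3}
\end{equation}
as steady states. For $b>6$, the first carries a constant flux of wave action towards $\omega=0$, and the second a constant flux of energy towards $\omega=\infty$. The first has finite wave action near zero precisely if $\lambda>0$, and the second has finite energy near infinity precisely if $\lambda<-2$. One then speaks of \emph{finite capacity}.

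The physical theory predicts that a cascade of finite capacity is completed in finite time, that it then has the shape \eqref{eq:KZ}, and that the cascading quantity decays at the self-similar rate. The exponent $1/11$ for ocean swell is an instance \cite{BZ}. For \eqref{eq:DAM}, these predictions rest on dimensional analysis, on self-similar reductions and on numerical simulation \cite{ZP,CNP,TMGN}. We are not aware of any previous theorem on global existence, positivity or long time behaviour for \eqref{eq:DAM}. The basic obstacle is that the equation is degenerate parabolic and has no maximum principle.

The closest rigorous results concern the kinetic equation itself. Escobedo and Vel\'azquez \cite{EV} constructed measure-valued solutions in the Schr\"odinger case and proved condensation in finite time. Staffilani and Tran \cite{ST} proved transfer of energy to high frequencies for a class of dispersion relations. These works rely on the monotonicity of convex moments of the spectrum. For \eqref{eq:DAM}, a general convex moment is not monotone.

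\subsection{Diffusion model --- structural properties}\label{sct:structure}
Matthes, Rott, Savar\'e and Schlichting \cite{MRSS} observed that the Derrida--Lebowitz--Speer--Spohn (DLSS) equation is the gradient flow of the entropy with respect to \emph{diffusive transport}. In this geometry, curves solve a continuity equation of second order, with a flux $j$ of either sign. If the continuity equation is $\wa\,\partial_s\rho=\partial_{xx}j$, the action is $\iint j^2/(\wb\rho^\alpha)$, and the entropy is $\int\wa\,h(\rho)$ with $h''(\rho)=\rho^{\mu-1}$, then the formal gradient flow is
\begin{equation}\label{eq:G}
\wa\,\partial_t\rho=-\partial_{xx}\Big(\wb\,\rho^{\ell+1}\big(\partial_{xx}\log\rho+\mu\,(\partial_x\log\rho)^2\big)\Big),\qquad \ell:=\alpha+\mu-1 .
\end{equation}
Here $\wa(x)$ and $\wb(x)$ are smooth positive weights. The DLSS equation has $(\ell,\mu)=(0,0)$. The model \eqref{eq:DAM} has $(\ell,\mu)=(2,-1)$, that is, mobility $n^4$ and $h(n)=-\log n$.

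We do not need the transport distance itself, but two of our steps have counterparts in \cite{MRSS}. The first is to test the second order continuity equation and to bound the flux by the entropy production, after the latter has been made coercive by adding a term of total integral zero. We do this on each dyadic shell of frequencies. The second is to pair the entropy with a Lyapunov functional of first order, which for the DLSS equation is the Fisher information. The wave model has such a functional as well. For periodic solutions with unit weights, one finds
\[
-\frac12\ddt\int (n')^2=\int\big(nn'''-n'n''\big)^2+5\int (n'n'')^2 .
\]

The activity in the shell $[r,2r]$ is measured by
\begin{equation}\label{eq:Phi}
\Phi_r(t_0,t_1):=\int_{t_0}^{t_1}\!\!\int_r^{2r}\omega^{b-4}\big(n^3+\omega^2\,n\,(\partial_\omega n)^2\big)\dd\omega\dd t .
\end{equation}
For the first spectrum in \eqref{eq:KZ}, $\Phi_r$ is independent of $r$, and for the second, $r\Phi_r$ is. In Section~\ref{sct:shells} we show that, in this averaged sense, the KZ spectra are upper bounds for all free solutions and are attained whenever there is a loss.

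\begin{result}{B}\label{res:B}
There is $C=C(a,b)$ such that every free solution satisfies
\begin{equation}\label{eq:KZupper}
\Phi_r(t_0,t_1)\le C\min\{M(t_0),\,E(t_0)/r\}\qquad\text{for all }r>0,\ 0\le t_0<t_1 .
\end{equation}
With $\Delta M:=M(t_0)-M(t_1)$ and $\Delta E:=E(t_0)-E(t_1)$, and with $\Phi_r=\Phi_r(t_0,t_1)$,
\[
\frac{\Delta M}C\le\liminf_{r\to0}\Phi_r\le\limsup_{r\to0}\Phi_r\le C\Delta M,
\qquad
\frac{\Delta E}C\le\liminf_{r\to\infty}r\Phi_r\le\limsup_{r\to\infty}r\Phi_r\le C\Delta E .
\]
\end{result}

\subsection{Diffusion model --- related equations}
For $\mu=0$ and unit weights, \eqref{eq:G} is the DLSS equation with nonlinear mobility,
\begin{equation}\label{eq:alpha}
\partial_t\rho=-\partial_{xx}\big(\rho^\alpha\,\partial_{xx}\log\rho\big).
\end{equation}
The case $\alpha=2$ describes diffusion with a conserved dipole moment \cite{HLR}. Mielke, Schlichting and Stephan \cite{MSS} derived \eqref{eq:alpha} from a reaction network and constructed variational solutions. Strict positivity is a hypothesis in one of their results, and uniqueness is left open. For $\alpha=1$ there is a complete theory of generalized solutions \cite{MaSaSc}, but the persistence of positivity, raised in \cite{BLS}, remains undecided. Section~\ref{sct:reg} proves the following.

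\begin{result}{C}\label{res:C}
Let $(\ell,\mu)=(2,-1)$, or let $\mu=0$ and $\ell\ge1/3$. For smooth positive weights and initial data on a circle, \eqref{eq:G} has a unique global smooth positive solution. If the weights are constant, the solution converges uniformly and exponentially to a constant. In particular, this holds for \eqref{eq:alpha} with $\alpha\ge4/3$.
\end{result}

The range $\alpha<4/3$, and hence the DLSS equation itself, is not covered.

Several of our tools are adapted from earlier work on fourth order equations. The integrations by parts in Section~\ref{sct:reg} follow the method of J\"ungel and Matthes \cite{JM}; see \cite{Laugesen} for first order functionals of the thin film equation. Deducing positivity from a H\"older bound and a negative power of the solution is due to Bernis and Friedman \cite{BF}. Fischer \cite{Fischer} used Hardy's inequality to obtain monotone moments for the DLSS equation. We use it to find moments for \eqref{eq:DAM} that replace the convex moments of \cite{EV}.

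\section{Regularity of entropy flows for diffusive transport}\label{sct:reg}

\subsection{Notation and admissible exponents}
In this section, $I$ is a bounded open interval, and solutions of \eqref{eq:G} are always smooth and positive. A prime denotes $\partial_x$, and
\[
p:=(\log\rho)' .
\]
A \emph{cut-off} is a function $\zeta\in C_c^\infty(I)$ with $0\le\zeta\le1$. Integrals that contain a power of $\zeta$ extend over $\{\zeta>0\}$. The positive constants $c,C$ may depend on the exponents, on $\zeta$, and on the weights on the support of $\zeta$.

Given $\beta>0$, put $\kappa:=\beta+\ell$ and
\begin{align*}
B_1&:=2\beta-1, & P_1&:=\tfrac1{50}(2\kappa-5\beta)(2\kappa-5\beta+5),\\
B_2&:=\ell+1+2\mu, & P_2&:=\tfrac1{25}(2\kappa-5\ell-5)(\kappa-5\mu).
\end{align*}

\begin{definition}[Admissible exponents]
The pair $(\ell,\mu)$ is \emph{admissible} if there is $\beta\in(0,\ell]$ with $\beta<\ell-3\mu$ such that
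\begin{equation}\label{eq:adm}
P_1<0,\qquad P_2<0,\qquad |B_1-B_2|<\sqrt{12}\,\big(\sqrt{-P_1}+\sqrt{-P_2}\big).
\end{equation}
\end{definition}

\begin{lemma}\label{lem:adm}
The pair $(2,-1)$ is admissible, and so is $(\ell,0)$ for every $\ell\ge1/3$.
\end{lemma}

\begin{proof}
For $(2,-1)$, take $\beta=2$. Then $B_1-B_2=2$, $P_1=-3/25$ and $P_2=-63/25$, so \eqref{eq:adm} holds.

For $(\ell,0)$, take $\beta=\frac23\ell+\frac1{10}<\ell$. Then
\[
B_1-B_2=\frac\ell3-\frac95,\qquad -P_1=\frac{141}{5000}>\frac1{36},\qquad
-P_2=\frac1{25}\Big(\frac{5\ell}3+\frac1{10}\Big)\Big(\frac{5\ell}3+\frac{24}5\Big).
\]
Hence $\sqrt{-P_2}\ge\max\{0.37,\ell/3\}$. Since $|B_1-B_2|\le\max\{9/5,\ell/3\}$ and $\sqrt{12}\,(\frac16+0.37)>\frac95$, condition \eqref{eq:adm} follows.
\end{proof}

\subsection{Properties of the flows}
We state two local dissipation inequalities and their consequence, and prove them in the subsections that follow. The first inequality concerns entropies.

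\begin{lemma}\label{lem:ent}
Let $3\mu-\ell<s<(\ell+3)/2$ with $s\ne0,1$, and let $k\ge4$. Solutions of \eqref{eq:G} satisfy
\[
\ddt\int\frac{\wa\,\zeta^k\rho^s}{s(s-1)}+c\int\zeta^k\rho^{s+\ell}\big((p')^2+p^4\big)\le C\int\zeta^{k-4}\rho^{s+\ell}.
\]
\end{lemma}

The second concerns a generalized Fisher information.

\begin{lemma}\label{lem:fish}
Assume \eqref{eq:adm}, and let $k\ge6$. Solutions of \eqref{eq:G} satisfy
\[
\ddt\int\zeta^k\rho^\beta p^2+c\int\zeta^k\rho^{\kappa}\big((p'')^2+(pp')^2+p^6\big)\le C\int\zeta^{k-6}\rho^{\kappa}.
\]
\end{lemma}

On a circle with constant weights, both inequalities hold with $\zeta\equiv1$ and $C=0$, because every remainder in the proofs contains a derivative of $\zeta$, $\wa$ or $\wb$. Together, the two lemmas show that a local bound on the mass prevents all singularities.

\begin{proposition}\label{prp:local}
Let $(\ell,\mu)$ be admissible and $T<\infty$. Let $\rho$ solve \eqref{eq:G} on $[0,T)\times I$, with $\int_I\rho(t)\le\bar m$ for all $t$. For every compact $K\subset I$, the function $\log\rho$ and each of its derivatives are bounded on $[0,T)\times K$. The bounds depend only on $K$, $I$, $T$, $\bar m$, the exponents, and the restrictions of $\wa$, $\wb$ and $\rho(0)$ to $I$.
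\end{proposition}

\subsection{Proof of Lemma \ref{lem:ent}}
Put $\sigma:=s+\ell$. Testing \eqref{eq:G} with $\zeta^k\rho^{s-1}/(s-1)$ gives
\[
\ddt\int\frac{\wa\,\zeta^k\rho^s}{s(s-1)}
\le-\int\wb\,\zeta^k\rho^\sigma(p'+\mu p^2)\big(p'+(s-1)p^2\big)
+C\int\rho^\sigma\big(|p'|+p^2\big)\big(\zeta^{k-1}|p|+\zeta^{k-2}\big).
\]
With $g_0:=p'+\frac\sigma3p^2$ and a suitable real number $\gamma$, we have
\[
(p'+\mu p^2)\big(p'+(s-1)p^2\big)=g_0^2+\tfrac19(\sigma-3\mu)(\ell+3-2s)\,p^4+\gamma\,p^2g_0 .
\]
The coefficient of $p^4$ is positive by hypothesis, so the first two terms are at least $c((p')^2+p^4)$. Since $3\rho^\sigma p^2g_0=(\rho^\sigma p^3)'$, the third term contributes at most $C\int\zeta^{k-1}\rho^\sigma|p|^3$ after an integration by parts. Young's inequality finishes the proof. \qed

\subsection{Proof of Lemma \ref{lem:fish}}
Define
\[
J:=\wb\,\rho^{\ell+1}(p'+\mu p^2),\qquad
V:=\frac{\rho^{\beta-1}}{\wa}\Big[\zeta^k\Big(p'+\frac\beta2p^2\Big)+(\zeta^k)'p\Big].
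\]
Since $\wa\,\partial_t\rho=-J''$, two integrations by parts give
\[
\frac12\ddt\int\zeta^k\rho^\beta p^2=-\int V\,\wa\,\partial_t\rho=-\int V'J' .
\]
The principal parts of $V'$ and $J'$ are $\wa^{-1}\zeta^k\rho^{\beta-1}L_1$ and $\wb\rho^{\ell+1}L_2$, where
\[
L_1:=p''+B_1pp'+\tfrac12\beta(\beta-1)p^3,\qquad L_2:=p''+B_2pp'+(\ell+1)\mu\,p^3 .
\]
To collect the other terms, let
\[
\mathsf H:=\zeta^3\big(|p''|+|pp'|+|p|^3\big),\qquad
\mathsf L:=\zeta^2|p'|+\zeta^2p^2+\zeta|p|,\qquad
\mathrm d\nu:=\zeta^{k-6}\rho^\kappa\dd x .
\]
Then
\begin{equation}\label{eq:F1}
\frac12\ddt\int\zeta^k\rho^\beta p^2\le-\int\frac{\wb}{\wa}\,\zeta^k\rho^\kappa L_1L_2+C\int\big(\mathsf H\mathsf L+\mathsf L^2\big)\dd\nu .
\end{equation}

We now modify $\rho^\kappa L_1L_2$ by exact derivatives. Set
\[
g:=p'+\frac\kappa5p^2,\qquad Z:=p''-\frac{2\kappa^2}{25}p^3 .
\]
Direct computation shows that $L_i=Z+B_i\,pg+P_i\,p^3$ for $i=1,2$, and that
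\begin{equation}\label{eq:null}
(\rho^\kappa p^5)'=5\rho^\kappa p^4g,\qquad
(\rho^\kappa p^3g)'=\rho^\kappa\Big(p^3Z+3p^2g^2+\frac{4\kappa}5p^4g\Big).
\end{equation}
For a real number $\gamma$ and $e:=P_1+P_2+\gamma$, the expression $L_1L_2+\gamma(p^3Z+3p^2g^2)$ differs from
\[
Q:=\Big(Z+\frac{B_1+B_2}2\,pg+\frac e2\,p^3\Big)^2+\Big(3\gamma-\frac{(B_1-B_2)^2}4\Big)p^2g^2+\Big(P_1P_2-\frac{e^2}4\Big)p^6
\]
by a multiple of $p^4g$. Choose $\gamma$ slightly below $(\sqrt{-P_1}+\sqrt{-P_2})^2$. By \eqref{eq:adm}, the last two coefficients of $Q$ are then positive. Thus $Q$ is a positive definite quadratic form in $(Z,pg,p^3)$, and therefore also in $(p'',pp',p^3)$. By \eqref{eq:null}, there is a real number $\gamma'$ with
\[
\rho^\kappa L_1L_2=\rho^\kappa Q-\big(\rho^\kappa(\gamma p^3g+\gamma'p^5)\big)' .
\]
Insert this into \eqref{eq:F1} and integrate the derivative by parts. The new term is bounded by $C\int\mathsf H\mathsf L\dd\nu$. Young's inequality yields
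\begin{equation}\label{eq:F2}
\ddt\int\zeta^k\rho^\beta p^2+c\int\mathsf H^2\dd\nu\le C\int\mathsf L^2\dd\nu .
\end{equation}
Finally, one more integration by parts gives
\[
\int\zeta^4(p')^2\dd\nu=-\int p\,\big(\zeta^{k-2}\rho^\kappa p'\big)'\le C\int\mathsf H\,(1+\zeta|p|)\dd\nu .
\]
As $\zeta|p|\le\mathsf H^{1/3}$, it follows that $\int\mathsf L^2\dd\nu\le\eps\int\mathsf H^2\dd\nu+C_\eps\int\mathrm d\nu$ for every $\eps>0$. With \eqref{eq:F2}, this proves the claim. \qed

\subsection{Proof of Proposition \ref{prp:local}}
We shrink the spatial interval finitely many times, always keeping a neighbourhood of $K$. Constants depend only on the quantities listed in the proposition.

\emph{Upper bound.} Apply Lemma~\ref{lem:fish} with $k=6\max\{\kappa,1\}$. If $\kappa<1$, its right-hand side is at most $C(1+\bar m)$. If $\kappa\ge1$, then Lemma~\ref{lem:interp} from the appendix, with $d=6$ and $\theta=\kappa-1$, absorbs the right-hand side into the dissipation up to a constant. After integration in time, we have on a smaller interval
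\begin{equation}\label{eq:H1}
\sup_{t<T}\int\big|(\rho^{\beta/2})'\big|^2+\int_0^T\!\!\int\rho^\kappa(p'')^2\le C .
\end{equation}
So $w:=\rho^{\beta/2}$ satisfies $|w(t,x)-w(t,x_0)|^2\le C_1|x-x_0|$. Together with the bound on the mass, this gives $\rho\le C$.

\emph{Lower bound.} Lemma~\ref{lem:ent} applies with $s=-\beta$, because $\beta<\ell-3\mu$. Its right-hand side is bounded, because $\beta\le\ell$ and $\rho\le C$. Hence $\int w^{-2}\le C$ on a smaller interval, for all $t<T$. For a fixed small $\delta>0$, we obtain
\[
C\ge\int_{x_0}^{x_0+\delta}\frac{\mathrm dx}{2w(t,x_0)^2+2C_1(x-x_0)}=\frac1{2C_1}\log\Big(1+\frac{C_1\delta}{w(t,x_0)^2}\Big).
\]
Therefore $\rho\ge c$.

\emph{Higher derivatives.} By \eqref{eq:H1}, the function $y:=\log\rho$ is now locally bounded in $L^\infty_tH^1_x\cap L^2_tH^3_x$. The flux $J$ is thus bounded in $L^2$. Testing $\wa\,\partial_t\rho=-J''$ with a mollifier of width $\delta$ gives
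\[
|\rho(t,x)-\rho(t',x)|\le C\big(\delta^{1/2}+|t-t'|^{1/2}\delta^{-5/2}\big),
\]
so $y$ is uniformly H\"older continuous in $(t,x)$. It solves
\begin{equation}\label{eq:y}
\partial_ty+\frac{\wb}{\wa}\,e^{\ell y}\,y''''=\mathcal N,\qquad
|\mathcal N|\le C\big(1+(1+|y'|)|y'''|+|y''|^2+|y'|^4\big),
\end{equation}
where $\mathcal N$ is a smooth function of $(x,y,y',y'',y''')$.

We use the interior estimates for linear parabolic equations with a positive, H\"older continuous leading coefficient \cite{Solonnikov}. For bounded $y$ with smooth initial datum and $1<r<\infty$, a bound on $\mathcal N$ in $L^r$ gives bounds on $\partial_ty$ and $y''''$ in $L^r$ on any smaller interval. By the parabolic Sobolev embedding, $\partial_x^jy$ is then bounded in $L^{r_j}$ for $j\le3$ and every finite $r_j$ with $1/r_j\ge1/r-(4-j)/5$. If the last expression is negative, $\partial_x^jy$ is bounded in a H\"older space.

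The Gagliardo--Nirenberg inequality gives $y'\in L^{10}$, $y''\in L^{10/3}$ and $y'''\in L^2$ in space-time. Hence $\mathcal N\in L^{5/3}$. Successive applications of the above estimates give $\mathcal N\in L^r$ for all $r<5/2$, then for all $r<5$, and then for all $r<\infty$. So $y'''$ and $\mathcal N$ are H\"older continuous. The interior Schauder estimates \cite{Solonnikov}, applied to \eqref{eq:y} and its derivatives, bound all derivatives of $y$. \qed

\subsection{Proof of Result \ref{res:C}}
The exponents are admissible by Lemma~\ref{lem:adm}. For smooth data on a circle, the quasilinear parabolic equation \eqref{eq:y} has a unique smooth solution for a short time \cite{MM}. Let $[0,T)$ be the maximal interval of existence. The mass $\int\wa\rho$ is conserved. If $T$ were finite, Proposition~\ref{prp:local}, applied on finitely many arcs, would show that $y$ extends smoothly to $t=T$. The solution could then be continued. Hence $T=\infty$.

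For constant weights, $\int\rho^\beta p^2$ and $\int\rho^{-\beta}$ are non-increasing. The upper and lower bounds for $\rho$ in the previous proof are then uniform in time. Since $p$ and $p'$ have mean zero, Lemma~\ref{lem:fish} and Poincar\'e's inequality give $\ddt\int\rho^\beta p^2\le-c\int\rho^\beta p^2$. Exponential convergence to the mean value follows. \qed

\section{Diffusive transport between frequency shells}\label{sct:shells}

From now on, $(\ell,\mu)=(2,-1)$. Unless stated otherwise, $c$ and $C$ depend only on $a$ and $b$.

\subsection{Weak formulation and scaling}
Let $n$ be a free solution. We fix $0\le t_0<t_1$, abbreviate $\Phi_r=\Phi_r(t_0,t_1)$, and write
\[
v:=n^{3/2},\qquad\langle\phi\rangle_t:=\int_0^\infty\omega^an(t)\,\phi\dd\omega,\qquad[\phi]:=\langle\phi\rangle_{t_1}-\langle\phi\rangle_{t_0}.
\]
We have $n^4(1/n)''=2n(n')^2-n^2n''$ and $(v')^2=\frac94n(n')^2$. Hence, for $\phi\in C_c^4(0,\infty)$,
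\begin{equation}\label{eq:weak}
[\phi]=\int_{t_0}^{t_1}\!\!\int_0^\infty\Big(\frac{16}9\,\psi\,(v')^2-\frac13\,\psi''\,v^2\Big)\dd\omega\dd t,\qquad\psi:=\omega^b\phi'' .
\end{equation}
Intervals on which $\phi$ is affine do not contribute to \eqref{eq:weak}. Moreover,
\begin{equation}\label{eq:shell}
\text{the shell $[r,2r]$ contributes at most}\quad C\,\Phi_r\max_{j=2,3,4}\ \max_{[r,2r]}\big|\omega^j\phi^{(j)}\big|\quad\text{in absolute value.}
\end{equation}
Fix a smooth non-decreasing function $\chi$ with $\chi=0$ on $(0,1]$ and $\chi=1$ on $[2,\infty)$, and put $\chi_r(\omega):=\chi(\omega/r)$.

For every $r>0$, the function
\begin{equation}\label{eq:scale}
n^r(t,\omega):=r^{a+1}\,n(r^\lambda t,r\omega)
\end{equation}
is again a free solution. This scaling preserves the wave action and divides the energy by $r$. On corresponding time intervals, the quantity $\Phi_\varrho$ of $n^r$ equals the quantity $\Phi_{r\varrho}$ of $n$.

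\subsection{Properties of free solutions}
Two estimates are needed. The first bounds the transport through a shell from above by means of the entropy production. We state it for general weights, since it is also used to construct solutions.

\begin{lemma}\label{lem:flux}
Let $K$ be a compact subset of a bounded open interval $I$, let $\wa,\wb$ be smooth positive weights on $I$, and let $\eta>0$. There is a constant $C_\eta$, depending on these data only, with the following property. If $n$ is a smooth positive solution of \eqref{eq:G} on $[t_0,t_1]\times I$ and $m(t):=\int_In(t)\le\bar m$, then
\[
\int_{t_0}^{t_1}\!\!\int_K\big(n^3+n(n')^2\big)\le\eta\,\bar m+C_\eta\,\bar m^{1/2}\int_{t_0}^{t_1}m(t)^{5/2}\dd t .
\]
\end{lemma}

Apply this to \eqref{eq:scale} with $K=[1,2]$ and $I=(1/2,4)$. For free solutions and every $\eta>0$, it gives
\begin{equation}\label{eq:flux}
\Phi_r\le\eta\,\bar m+C_\eta\,r^{-\lambda}\,\bar m^{1/2}\int_{t_0}^{t_1}m_r(t)^{5/2}\dd t,\qquad m_r(t):=\int_{r/2}^{4r}\omega^an\dd\omega\le\bar m .
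\end{equation}
By \eqref{eq:free}, both $\bar m=M_0$ and $\bar m=2E_0/r$ are allowed.

The second estimate gives the transport a direction. Since $a>-1$ and $b>6$, we can fix $q=q(a,b)$ with
\begin{equation}\label{eq:q}
4<q<\min\{b-2,\ 3a+7\}.
\end{equation}
Define $\vartheta$ by $\vartheta(\omega)=\omega$ on $[0,1]$ and
\[
\vartheta''(\omega)=-c_0\,(\omega-1)_+^q\,\omega^{-b},
\]
where $c_0>0$ is chosen such that $\vartheta'(\infty)=0$. Then $\vartheta\in C^6$ is concave and increasing. As $q<b-2$, it has a finite limit $\vartheta_\infty$, and
\begin{equation}\label{eq:theta}
0\le\vartheta(\omega)\le\min\{\omega,\vartheta_\infty\},\qquad
\big|\omega^j(\vartheta_\infty-\vartheta)^{(j)}\big|\le C\omega^{q+2-b}\quad\text{for }\omega\ge2,\ 0\le j\le4 .
\end{equation}

\begin{proposition}\label{prp:mono}
Let $n$ be a free solution. If $\lambda\ge-2$, then $E$ is constant, and if $\lambda\le0$, then $M$ is constant. For every $\lambda$ and all $r>0$, the moment $W_r(t):=\langle\vartheta(\cdot/r)\rangle_t$ satisfies
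\begin{equation}\label{eq:mono}
W_r(t_1)+c\,\Phi_{2r}(t_0,t_1)\le W_r(t_0).
\end{equation}
Consequently, $M$ and $E$ are non-increasing.
\end{proposition}

\subsection{Proof of Lemma \ref{lem:flux}}
The equation and the claim are invariant if $n$ is divided by $\bar m$ and time is multiplied by $\bar m^2$. So assume $\bar m=1$. Choose a cut-off with $\zeta=1$ on $K$, and set
\[
\mathcal P:=\int\zeta^{10}n^{5/2}p^4,\qquad p=(\log n)' .
\]
Lemma~\ref{lem:interp}, with $d=4$ and $\kappa=5/2$, gives
\begin{equation}\label{eq:int52}
\int\zeta^{4\theta}n^{1+\theta}\le\eps\,\mathcal P+C_\eps\,m^{5/2}\qquad\text{for }\theta\in\{3/2,\,2,\,5/2\},\ \eps>0 .
\end{equation}
Use Lemma~\ref{lem:ent} with $s=1/2$ and $k=10$. Its right-hand side is controlled by \eqref{eq:int52} with $\theta=3/2$. The entropy itself is bounded in absolute value by $Cm^{1/2}\le C$. Integration in time yields
\begin{equation}\label{eq:prod}
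\int_{t_0}^{t_1}\mathcal P\dd t\le C+C\int_{t_0}^{t_1}m^{5/2}\dd t .
\end{equation}
On $K$, we have $n(n')^2=n^3p^2\le\eps\,n^{5/2}p^4+\eps^{-1}n^{7/2}$. Apply \eqref{eq:int52} with $\theta=2$, and with $\theta=5/2$ and $\eps^2$ in place of $\eps$. The result is
\[
\int_K\big(n^3+n(n')^2\big)\le3\eps\,\mathcal P+C_\eps\,m^{5/2}.
\]
The claim follows from \eqref{eq:prod} for sufficiently small $\eps$. \qed

\subsection{Proof of Proposition \ref{prp:mono}}
We start with three consequences of \eqref{eq:flux}. For each $t$, we have $m_r(t)\to0$ as $r\to0$ and $r\,m_r(t)\to0$ as $r\to\infty$. These two quantities are bounded by $M_0$ and $2E_0$, respectively. With $\bar m=2E_0/R$, inequality \eqref{eq:flux} reads
\[
R\,\Phi_R\le2\eta E_0+C_\eta\,R^{-\lambda-2}(2E_0)^{1/2}\int_{t_0}^{t_1}(R\,m_R)^{5/2}\dd t .
\]
Since $\eta$ is arbitrary, dominated convergence shows that
\begin{equation}\label{eq:limE}
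\lim_{R\to\infty}R\,\Phi_R=0\qquad\text{if }\lambda\ge-2 .
\end{equation}
In the same way, the choice $\bar m=M_0$ gives
\begin{equation}\label{eq:limM}
\lim_{\varrho\to0}\Phi_\varrho=0\qquad\text{if }\lambda\le0 .
\end{equation}
For arbitrary $\lambda$, we have $\Phi_R=O(R^{-1}+R^{-\lambda-3})$ as $R\to\infty$. Since $q+2-b-\lambda-3=q-3a-7$, condition \eqref{eq:q} implies
\begin{equation}\label{eq:limq}
\lim_{R\to\infty}R^{q+2-b}\,\Phi_R=0 .
\end{equation}

Next, let $\psi_0:=(\omega-1)_+^q$ and $R\ge4$. Apply Lemma~\ref{lem:hardy} to $u=(1-\chi_R)v$ and integrate in time. The part of the integral in that lemma which comes from $[R,2R]$ is bounded by $CR^{q+2-b}\Phi_R$. Therefore
\begin{equation}\label{eq:core}
\int_{t_0}^{t_1}\!\!\int_1^R\Big(\frac{16}9\,\psi_0\,(v')^2-\frac13\,\psi_0''\,v^2\Big)\dd\omega\dd t\ge c\,\Phi_2-C\,R^{q+2-b}\,\Phi_R .
\end{equation}
We distinguish two cases, which together cover all $\lambda$.
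\medskip

\noindent\textbf{Case 1:} $\lambda\ge-2$.

Insert $\phi=(\omega-\vartheta)(1-\chi_R)$ into \eqref{eq:weak}. This function vanishes on $(0,1]$, and $\psi=c_0\psi_0$ on $[1,R]$. By \eqref{eq:shell} and \eqref{eq:theta}, the shell $[R,2R]$ contributes at most $CR\Phi_R$. Let $R\to\infty$ and use \eqref{eq:limE}, \eqref{eq:limq} and \eqref{eq:core}. We obtain $[\omega-\vartheta]\ge c\,\Phi_2$. By the scaling \eqref{eq:scale}, this means
\begin{equation}\label{eq:caseE}
E(t_1)-E(t_0)-r\big(W_r(t_1)-W_r(t_0)\big)\ge c\,r\,\Phi_{2r}\qquad\text{for all }r>0 .
\end{equation}
Since $0\le W_r\le\vartheta_\infty M_0$, the limit $r\to0$ gives $E(t_1)\ge E(t_0)$. In view of \eqref{eq:free}, $E$ is constant. Then \eqref{eq:caseE} is \eqref{eq:mono}.
\medskip

\noindent\textbf{Case 2:} $\lambda\le0$.

Insert $\phi=(\vartheta_\infty-\vartheta)\chi_\varrho(1-\chi_R)$ with $\varrho\le1/2$ into \eqref{eq:weak}. This function is affine on $[2\varrho,1]$, and again $\psi=c_0\psi_0$ on $[1,R]$. The shells $[\varrho,2\varrho]$ and $[R,2R]$ contribute at most $C\Phi_\varrho$ and $CR^{q+2-b}\Phi_R$. Let $\varrho\to0$ and $R\to\infty$, and use \eqref{eq:limM}, \eqref{eq:limq} and \eqref{eq:core}. After scaling, we obtain
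\begin{equation}\label{eq:caseM}
\vartheta_\infty\big(M(t_1)-M(t_0)\big)-\big(W_r(t_1)-W_r(t_0)\big)\ge c\,\Phi_{2r}\qquad\text{for all }r>0 .
\end{equation}
Since $0\le W_r\le E_0/r$, the limit $r\to\infty$ gives $M(t_1)\ge M(t_0)$. In view of \eqref{eq:free}, $M$ is constant. Then \eqref{eq:caseM} is \eqref{eq:mono}.
\medskip

Finally, dominated convergence gives, for each $t$,
\begin{equation}\label{eq:Wlim}
\lim_{r\to0}W_r(t)=\vartheta_\infty M(t),\qquad\lim_{r\to\infty}rW_r(t)=E(t).
\end{equation}
So $M$ and $E$ inherit the monotonicity of $W_r$. \qed

\subsection{Proof of Result \ref{res:B}}
The bound \eqref{eq:KZupper} follows from \eqref{eq:mono}, because $0\le W_r\le\min\{\vartheta_\infty M,E/r\}$. The upper bounds for the two limits follow from \eqref{eq:mono} and \eqref{eq:Wlim}.

By \eqref{eq:KZupper}, we have $\Phi_R\to0$ as $R\to\infty$, and $\varrho\,\Phi_\varrho\to0$ as $\varrho\to0$. Insert $\phi=\chi_r(1-\chi_R)$ and $\phi=\omega\,\chi_\varrho(1-\chi_r)$ into \eqref{eq:weak}, use \eqref{eq:shell}, and pass to these limits. This gives
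\begin{equation}\label{eq:cross}
\big|[\chi_r]\big|\le C\,\Phi_r,\qquad\big|[\omega(1-\chi_r)]\big|\le C\,r\,\Phi_r\qquad\text{for all }r>0 .
\end{equation}
The left-hand sides converge to $\Delta M$ as $r\to0$ and to $\Delta E$ as $r\to\infty$, respectively. This proves the lower bounds. \qed

\begin{remark}
By \eqref{eq:KZupper} and \eqref{eq:cross}, no wave action is transported through $\omega=\infty$, and no energy through $\omega=0$. Any loss of wave action is therefore a condensation at zero frequency, and any loss of energy takes place at infinite frequency.
\end{remark}

\section{Existence and decay: Proof of Result~\ref{res:A}}

Both decay laws can be expressed by the scale invariant quantity
\[
X(t):=t\,M(t)^{\lambda+2}\,E(t)^{-\lambda}.
\]

\begin{maintheorem}{A}\label{thm:main}
Let $a>-1$ and $b>6$. Let $n_0\in C^\infty(0,\infty)$ be positive, with $\int_0^\infty\omega^a(1+\omega)\,n_0\dd\omega<\infty$. Then \eqref{eq:DAM} has a free solution with $n(0)=n_0$. Every such solution has the following properties.
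\begin{itemize}
\item The functions $M$ and $E$ are non-increasing.
\item $M$ is constant if and only if $\lambda\le0$, and $E$ is constant if and only if $\lambda\ge-2$.
\item If $\lambda>0$ or $\lambda<-2$, then
\[
X(t)\le C\quad\text{for all }t\ge0,\qquad\qquad X(t)\ge C^{-1}\quad\text{for all }t\ge t_* .
\]
Here $C$ depends only on $a$ and $b$, and $t_*$ depends only on $a$, $b$ and $n_0$.
\end{itemize}
In particular, for $t>C\,E_0^{\lambda}M_0^{-\lambda-2}$, one has $M(t)<M_0$ if $\lambda>0$, and $E(t)<E_0$ if $\lambda<-2$.
\end{maintheorem}

\begin{proof}
Steps 1 and 2 construct a free solution. Steps 3 to 5 apply to every free solution.
\medskip

\noindent\textbf{Step 1. Approximation on circles.}

For an integer $R\ge2$, close the interval $[0,4R]$ to a circle $\T_R$. Let $\Gamma_R$ be the open arc complementary to $[1/(2R),2R]$. Choose smooth positive functions $\wa_R$, $\phi_R$ and $n_{0,R}$ on $\T_R$ such that
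\begin{itemize}
\item $\wa_R=\omega^a$ on $[1/R,R]$, and $\wa_R=1$ on $\Gamma_R$;
\item $\phi_R=\omega$ on a neighbourhood of $[1/(2R),2R]$;
\item $n_{0,R}=n_0$ on $[1/R,R]$, and $\int_{\T_R\setminus[1/R,R]}\wa_R(1+\phi_R)\,n_{0,R}\le1/R$.
\end{itemize}
For $\eps>0$, let $\wb_R$ be smooth and positive, with $\wb_R=\omega^b$ on $[1/R,R]$ and $\wb_R=\eps$ on $\Gamma_R$. Result~\ref{res:C} provides a global smooth positive solution $n_R$ of \eqref{eq:G} with these data. Its mass is conserved, so
\begin{equation}\label{eq:massR}
\int_{\T_R}\wa_R\,n_R(t)\le M_0+\frac1R .
\end{equation}

The support $K$ of $\phi_R''$ is a compact subset of $\Gamma_R$. On $\Gamma_R$, the function $n_R$ solves \eqref{eq:G} with unit weights in the slow time $\eps t$, and its mass there is at most $M_0+1$. The computation behind \eqref{eq:weak} and Lemma~\ref{lem:flux} give, for $t\le R$,
\[
\Big|\int_{\T_R}\wa_R\phi_R\big(n_R(t)-n_{0,R}\big)\Big|\le C_R\,\eps\int_0^t\!\!\int_K\big(n_R^3+n_R(n_R')^2\big)\le C_R'\,\big(\eta+C_\eta\,\eps R\big).
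\]
The constants $C_R$ and $C_R'$ do not depend on $\eta$ or $\eps$, and $C_\eta$ does not depend on $\eps$. Choose first $\eta$ and then $\eps$ so small that the right-hand side is at most $1/R$. Then
\begin{equation}\label{eq:energyR}
\int_{\T_R}\wa_R\,\phi_R\,n_R(t)\le E_0+\frac2R\qquad\text{for }t\le R .
\end{equation}

\noindent\textbf{Step 2. Passage to the limit.}

Let $I$ be an open interval whose closure is compact in $(0,\infty)$. For large $R$, the function $n_R$ solves \eqref{eq:DAM} on $I$ with initial datum $n_0$. By \eqref{eq:massR}, $\int_In_R(t)$ is bounded independently of $R$ and $t$. Proposition~\ref{prp:local} thus bounds $\log n_R$ and all its derivatives on compact subsets of $[0,\infty)\times(0,\infty)$, uniformly in $R$. A subsequence converges in $C^\infty_{\mathrm{loc}}$ to a smooth positive solution $n$ of \eqref{eq:DAM} with $n(0)=n_0$. Fatou's lemma, \eqref{eq:massR} and \eqref{eq:energyR} give \eqref{eq:free}.
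\medskip

\noindent\textbf{Step 3. Upper bound for $X$.}

Let $\mathfrak m(s;r):=\int_r^{2r}\omega^an(s)\dd\omega$. H\"older's inequality gives $\mathfrak m(s;r)^3\le Cr^\lambda\int_r^{2r}\omega^{b-4}n(s)^3\dd\omega$. Hence, by \eqref{eq:KZupper},
\begin{equation}\label{eq:L3}
\|\mathfrak m(\cdot\,;r)\|_{L^3(t/2,\,t)}\le C\,r^{\lambda/3}\min\{M(t/2),\,E(t/2)/r\}^{1/3}.
\end{equation}

Suppose that $\lambda>0$. By Proposition~\ref{prp:mono}, $E\equiv E_0$ and $M$ is non-increasing. Put $R:=2E_0/M(t)$. At any time, the wave action above the frequency $R$ is at most $E_0/R=M(t)/2$. For $s\le t$, we therefore have
\[
\frac{M(t)}2\le\sum_{j\ge1}\mathfrak m(s;2^{-j}R).
\]
Take the norm in $L^3(t/2,t)$ and sum the geometric series that results from \eqref{eq:L3}. This gives $t\,M(t)^3\le C\,R^\lambda M(t/2)$, that is,
\[
X(t)\le C\,\frac{M(t/2)}{M(t)}=C\Big(\frac{2X(t/2)}{X(t)}\Big)^{\frac1{\lambda+2}}.
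\]

Suppose that $\lambda<-2$. Then $M\equiv M_0$ and $E$ is non-increasing. Put $R:=E(t)/(2M_0)$. At any time, the energy below the frequency $R$ is at most $RM_0=E(t)/2$. For $s\le t$, we therefore have
\[
\frac{E(t)}2\le\sum_{j\ge0}2^{j+1}R\;\mathfrak m(s;2^jR).
\]
Now \eqref{eq:L3} gives $t\,E(t)^3\le C\,R^{\lambda+2}E(t/2)$, that is,
\[
X(t)\le C\,\frac{E(t/2)}{E(t)}=C\Big(\frac{2X(t/2)}{X(t)}\Big)^{\frac1{|\lambda|}}.
\]

In both cases, $X(t)^{1+\gamma}\le C\,X(t/2)$ for some $\gamma=\gamma(a,b)>0$. The supremum $S$ of $X$ on $[0,T]$ is finite, because $X(t)\le t\,M_0^{\lambda+2}E_0^{-\lambda}$. It satisfies $S^{1+\gamma}\le CS$. Thus $S\le C^{1/\gamma}$ for every $T$.
\medskip

\noindent\textbf{Step 4. Lower bound for $X$.}

Suppose that $\lambda>0$, and put $r:=(\Lambda E_0^2\,t)^{1/(\lambda+2)}$ with a constant $\Lambda>0$. From \eqref{eq:flux} with $\bar m=2E_0/r$, we get
\[
r\,\Phi_r(0,t)\le\big(2\eta+8C_\eta/\Lambda\big)E_0 .
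\]
Choose $\eta$ small and then $\Lambda$ large, depending only on $a$ and $b$, so that the second bound in \eqref{eq:cross} is at most $E_0/4$. Since $r\to\infty$ as $t\to\infty$, there is $t_*$, depending only on $a$, $b$ and $n_0$, such that for $t\ge t_*$
\[
2r\,M(t)\ge\langle\omega(1-\chi_r)\rangle_t\ge\int_0^r\omega^{a+1}n_0\dd\omega-\frac{E_0}4\ge\frac{E_0}2 .
\]
This means $X(t)\ge4^{-\lambda-2}/\Lambda$.

Suppose that $\lambda<-2$, and put $r:=(\Lambda M_0^2\,t)^{1/\lambda}$. From \eqref{eq:flux} with $\bar m=M_0$, we get
\[
\Phi_r(0,t)\le\big(\eta+C_\eta/\Lambda\big)M_0 .
\]
Choose $\eta$ and $\Lambda$ so that the first bound in \eqref{eq:cross} is at most $M_0/4$. Now $r\to0$ as $t\to\infty$. For $t\ge t_*$, we thus have
\[
\frac{E(t)}r\ge\langle\chi_r\rangle_t\ge\int_{2r}^\infty\omega^an_0\dd\omega-\frac{M_0}4\ge\frac{M_0}2 .
\]
This means $X(t)\ge2^{\lambda}/\Lambda$.
\medskip

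\noindent\textbf{Step 5. Conclusion.}

Proposition~\ref{prp:mono} gives the monotonicity of $M$ and $E$, the conservation of $M$ for $\lambda\le0$, and that of $E$ for $\lambda\ge-2$. If $\lambda>0$ and $M(t)=M_0$, or if $\lambda<-2$ and $E(t)=E_0$, then $X(t)=t\,M_0^{\lambda+2}E_0^{-\lambda}$. By Step~3, this is impossible for $t>CE_0^\lambda M_0^{-\lambda-2}$. All assertions follow.
\end{proof}

\appendix

\section{Functional inequalities}

The first inequality is of Gagliardo--Nirenberg type, with cut-offs.

\begin{lemma}\label{lem:interp}
Let $d\ge2$, $\kappa\ge1$ and $\kappa-1\le\theta<\kappa+d-1$. Let $\zeta$ be a cut-off on $I$, and let $\rho$ be smooth and positive with $m:=\int_I\rho\le\bar m$. Then, for every $\eps>0$,
\[
\int\zeta^{d\theta}\rho^{1+\theta}\le\eps\,\mathcal P+C_\eps\,m^\kappa,\qquad\text{where}\quad\mathcal P:=\int\zeta^{d\kappa}\rho^\kappa\big|(\log\rho)'\big|^d .
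\]
The constant $C_\eps$ depends only on $\eps$, $\bar m$, $\zeta$ and the exponents.
\end{lemma}

\begin{proof}
Let $G:=\zeta^d\rho$, $A:=\max G$ and $N:=\kappa+d-1$. The left-hand side of the claim is at most $mA^\theta$. Since $G^{\kappa/d}=\zeta^\kappa\rho^{\kappa/d}$, we have
\[
\int\big|(G^{\kappa/d})'\big|^d\le C\,\mathcal P+C\int\zeta^{d(\kappa-1)}\rho^\kappa\le C\,\mathcal P+C\,mA^{\kappa-1}.
\]
As $G$ has compact support and $\int G\le m$, H\"older's inequality gives
\[
A^N\le C\Big(\int G^{(d-1)/d}\,\big|(G^{\kappa/d})'\big|\Big)^d\le C\,m^{d-1}\big(\mathcal P+mA^{\kappa-1}\big).
\]
By Young's inequality, $A^N\le Cm^{d-1}\mathcal P+Cm^N$. Therefore
\[
mA^\theta\le C\,m^{1+(d-1)\theta/N}\,\mathcal P^{\theta/N}+C\,m^{1+\theta}\le\eps\,\mathcal P+C_\eps\,m^{\frac{N+(d-1)\theta}{N-\theta}}+C\,m^{1+\theta}.
\]
The last two exponents of $m$ equal $\kappa$ for $\theta=\kappa-1$, and they increase with $\theta$. Since $m\le\bar m$, the claim follows.
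\end{proof}

The second is a consequence of Hardy's inequality. Its threshold $q>4$ is the reason for the hypothesis $b>6$.

\begin{lemma}\label{lem:hardy}
Let $q>4$ and $\psi_0(\omega)=(\omega-1)_+^q$. There is $c=c(q)>0$ such that every $u\in C^1([1,\infty))$ with bounded support satisfies
\[
\int_1^\infty\Big(\frac{16}9\,\psi_0\,(u')^2-\frac13\,\psi_0''\,u^2\Big)\dd\omega\ge c\int_2^4\big((u')^2+u^2\big)\dd\omega .
\]
\end{lemma}

\begin{proof}
An integration by parts and the Cauchy--Schwarz inequality give Hardy's inequality,
\[
\int_1^\infty(\omega-1)^{q-2}u^2\dd\omega\le\frac4{(q-1)^2}\int_1^\infty\psi_0\,(u')^2\dd\omega .
\]
The left-hand side of the claim is therefore at least $\big(\frac{16}9-\frac{4q}{3(q-1)}\big)\int_1^\infty\psi_0(u')^2\dd\omega$, and the prefactor is positive for $q>4$. By Hardy's inequality again, this integral also controls $\int_2^4u^2\dd\omega$.
\end{proof}

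\end{document}
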